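# Defining manifolds for Hamiltonian systems of quasi-Painlevé type in all degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study non-autonomous polynomial Hamiltonian systems of any degree that can be regularised by blow-ups. The inaccessible divisor has the numerical structure of a fibre of genus $g$, where $g$ is determined by the branching at the movable singularities. Each genus admits finitely many diagrams, and every birational equivalence is an isomorphism of minimal defining manifolds. We classify all systems of genus two. They have three normal forms and fall into exactly 44 birationally distinct types, of which 7 occur in the quartic classification of Dell'Atti and Kecker. Two classes of systems of arbitrarily high genus are also classified.

## 1 Introduction

Solutions of non-linear differential equations in the complex plane usually have singularities whose position depends on the initial data. For the Painlevé equations these are poles. The next simplest possibility is that they are algebraic branch points.

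### 1.1 Quasi-Painlevé equations

Equations with movable algebraic singularities were studied by Shimomura [Sh], by Filipuk and Halburd [FH1, FH2] and, in Hamiltonian form, by Kecker [K]. We consider
$$x'=H_y,\qquad y'=-H_x,\tag{1.1}$$
where $H(x,y;z)$ is a polynomial in $x,y$ with coefficients analytic in $z$. Our sign of $H$ is opposite to that in [DK2].

### 1.2 The geometric approach

Okamoto [O] regularised the Painlevé equations by blow-ups, and Sakai [Sa] classified the resulting surfaces. The construction was extended to quasi-Painlevé systems in [KF, FS, DK1], and its result is now called the *defining manifold*.

Dell'Atti and Kecker [DK2] classified the quartic systems that have one. Besides Painlevé cases they found twelve cases with branching, five of genus three and seven of genus two. Their later paper [DK3] treats all degrees, for Newton polygons of genus one. Three questions are left open in [DK2]:

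- What happens in higher degree?
- What do the diagrams with $-3$ curves mean?
- Can systems with the same singularity signature always be identified?

### 1.3 Outline of this article

As in [DK2], *of quasi-Painlevé type* means that the system has a defining manifold (Definition 2.1). We classify systems with this geometric property and do not discuss analytic continuation along paths. We assume nothing about the degree, the leading coefficients or the Newton polygon.

Each final exceptional curve $E_j$ carries solutions expanded in powers of $(z-z_*)^{1/n_j}$. The *signature* is the list of the $1/n_j$, and we define the *genus* by
$$2g-2=\sum_j (n_j-1).\tag{1.2}$$
Let $D=\bigcup D_i$ be the inaccessible divisor and $K$ the canonical divisor.

**Theorem 1.** Let (1.1) be of quasi-Painlevé type.

(a) There is a divisor $F=\sum m_iD_i$, with all $m_i\ge1$, such that $F\cdot D_i=0$. Its arithmetic genus is $g$. On the minimal defining manifold, $K\cdot D_i\ge0$ and $\sum m_i\,K\cdot D_i=2g-2$, and there are at most $4g+6$ boundary curves. Only finitely many diagrams occur in each genus.

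(b) Every birational equivalence between two such systems is an isomorphism of their minimal defining manifolds. It preserves the diagram, the signature and the genus.

Our normal forms are the following. The residues $\theta$ are defined in Lemma 2.4.

**(A)** $H=A(x)y^2+B(x)y+C(x)$, with $A\ne0$. Put
$$G=2A\Big[\partial_x\Big(\frac{B^2}{4A}-C\Big)+\partial_z\Big(\frac{B}{2A}\Big)\Big],\qquad \gamma=\deg_xG .$$
The conditions are:

- $\gamma\in\{2g,2g+1\}$ and $\deg A\le\gamma$;
- $B(t)\neq t'$ at every multiple root $t$ of $A$;
- the residues $\theta$ at the roots of $A$ and at $x=\infty$ are constant.

The *type* is $(\gamma,\lambda)$, where the partition $\lambda$ lists the multiplicities of the roots of $A$.

**(B)** $H=xP(w)+yQ(w)+R(w;z)$, with $w=xy$. Put $T=wPQ$ and $\Delta=R^2-4T$. The conditions are:

- $P$ and $Q$ are non-zero, have constant coefficients, and each has only simple roots;
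- $\deg\Delta\in\{2g+1,2g+2\}$ and $\deg R<\deg\Delta$;
- $\operatorname{Res}_{w=\infty}R_z\,dw/\sqrt\Delta=0$, which is automatic for odd $\deg \Delta$.

The *type* is $(\deg\Delta,\deg T)$.

**(C)** $H=\big(y^2-x^3-a(z)x-b(z)\big)^2+cx$, with $c\in\mathbb C$. The two *types* are $c\ne0$, and $c=0$ with $a'\neq0$.

Call two systems *polynomially equivalent* if they differ by a $z$-dependent polynomial automorphism of Jacobian one and a change of $z$.

**Theorem 2.** A system is of quasi-Painlevé type and genus two if and only if it is polynomially equivalent to (A) or (B) with $g=2$, or to (C). This gives $31+11+2=44$ types. All of them occur, and systems of different types are not birationally equivalent.

**Theorem 3.** (a) For any $g\ge2$, the systems of quasi-Painlevé type whose minimal defining manifold has $4g+6$ boundary curves are, up to polynomial equivalence, exactly (A) and (B). All types occur and are birationally distinct.

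(b) If $\deg H=N\ge4$, then $g\le\frac12(N-1)(N-2)$. The system is of quasi-Painlevé type with this maximal genus if and only if the projective curve $H=0$ is smooth at its points at infinity and $\theta$ is constant at each of them. A root of multiplicity $\kappa$ of the top-degree part of $H$ gives $n=\kappa(N-3)+1$. Birational equivalences between such systems are affine.

Sections 2 and 3 prove Theorem 1, Sections 4 and 5 prove Theorem 3, and Section 6 proves Theorem 2.

Several ingredients come from elsewhere. Configurations of fibre type were studied by Artin and Winters [AW] and, in genus two, by Namikawa and Ueno [NU]. Nakamura [Na] used them for four-dimensional Painlevé equations. Our use of valuations at infinity follows Favre and Jonsson [FJ]. Second-order equations of the shape (5.1) appear in [FH2], so we do not claim that every individual equation in our list is new.

## 2 The geometric approach in arbitrary degree

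We work near a generic value of $z$, over the algebraic closure $k$ of the field of meromorphic germs. As an abstract field $k\cong\mathbb C$, so results on complex algebraic surfaces apply. Put $\omega=dy\wedge dx$, and write $f'$ for the derivative of $f\in k(x,y)$ along (1.1).

A *divisor* $\Gamma$ is an irreducible curve on a smooth projective surface birational to $\mathbb A^2_k$, identified with its valuation. It is *at infinity* if $x$ or $y$ has a pole on it. In local coordinates with $\Gamma=\{u=0\}$, write
$$\frac{u'}u=u^{-\rho}\alpha,\qquad v'=u^{-\rho}\beta,\qquad \omega=u^{\nu-1}J\,du\wedge dv,\qquad m=\rho-\nu .\tag{2.1}$$
Here $J$ is a unit, and $\rho\ge0$ is the least integer for which $\alpha,\beta$ are regular along $\Gamma$. By the chain rule, $\rho$ is the largest pole order of any $f'/f$.

Call $\Gamma$ *transversal* if $\rho\ge1$ and $\beta|_\Gamma=0$. Both $\rho$ and transversality are unchanged by birational transformations and by changes of $z$.

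The closed form $\Omega=d(y\,dx-H\,dz)$ equals
$$\Omega=u^{\nu}J\Big(\frac{du}u-u^{-\rho}\alpha\,dz\Big)\wedge\big(dv-u^{-\rho}\beta\,dz\big).\tag{2.2}$$
So $m$ is the pole order of $\Omega$ in the frame $du/u,\,dv,\,dz$. If $\rho\ge1$, the leading term of $d\Omega=0$ gives
$$mJ\alpha=\partial_v(J\beta)\quad\text{on }\Gamma.\tag{2.3}$$
In particular, transversal divisors have $m=0$.

### 2.1 Defining manifold

Let $X\supset\mathbb A^2_k$ be a smooth projective surface whose boundary $\partial X$ has simple normal crossings. The boundary is a tree of rational curves, whose classes form a basis of $\operatorname{Pic}X$. Suppose $\rho\ge1$ on each of them.

At a corner $o$, where $\partial X=\{uv=0\}$, we replace (2.1) by
$$u'/u=u^{-\rho_1}v^{-\rho_2}\alpha,\qquad v'/v=u^{-\rho_1}v^{-\rho_2}\beta.$$
Then (2.3) gives
$$m_1\alpha(o)+m_2\beta(o)=0.\tag{2.4}$$
A point $o$ of a boundary curve $\Gamma=\{u=0\}$ is a *base point* if $\beta(o)=0$ when $\Gamma$ is not transversal, or if $\alpha(o)=0$ when it is.

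**Definition 2.1.** $X$ is a *defining manifold* if:

- every boundary curve has $\rho\ge1$, and there are no base points;
- there is at least one transversal boundary curve;
- each transversal boundary curve is a $-1$ curve meeting the rest of $\partial X$ in one point.

The transversal boundary curves are the *final curves* $E_j$, and $n_j=\rho(E_j)$. The other boundary curves form $D$.

On $E_j\setminus D$ we have $dz/du=u^{n_j-1}/\alpha$, and $dv/du$ is regular. This is the regular initial value problem of [KF, DK2]. Two final curves cannot meet, since their corner would be a base point. Hence $D$ is non-empty and connected.

Put $K=\operatorname{div}\omega$ and $\Pi=\sum\rho(\Gamma)\Gamma$, summed over $\partial X$. Then
$$F:=\Pi-K-\partial X=\sum m_iD_i.$$

**Proposition 2.2.** We have $F\cdot D_i=0$, $F\cdot E_j=1$, $m_i\ge1$ and $K\cdot F=2g-2$. A divisor supported on $D$ has negative square unless it is a multiple of $F$.

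*Proof.* On $D_i$, $\beta$ is a nowhere vanishing section of the logarithmic tangent bundle of $D_i$ twisted by $\Pi$. By adjunction this bundle has degree $F\cdot D_i$, so $F\cdot D_i=0$. On $E_j$, $\alpha$ trivialises $\mathcal O(\Pi)$, and $(K+\partial X)\cdot E_j=-1$. So $F\cdot E_j=1$, and therefore $K\cdot F=\sum(n_j-1)$.

Since $F^2=0$ and $F\ne0$, the Hodge index theorem shows that $F^\perp$ is negative semidefinite with kernel spanned by $F$. Split $F=F_+-F_-$ into its positive and negative parts. Then $F_+^2=F_+\cdot F_-\ge0$, so $F_+$ is a multiple of $F$. The neighbour of $E_j$ has $m_i=1$, so $F_+\neq0$, and hence $F_-=0$. Connectedness of $D$ and $F\cdot D_i=0$ now give $m_i\geq1$ for all $i$. ∎

**Lemma 2.3.** Let $X$ be a defining manifold and $\Gamma$ a divisor.

(a) If $\Gamma$ is at infinity, then $\rho(\Gamma)\ge\operatorname{ord}_\Gamma\Pi\ge1$.

(b) If the centre of $\Gamma$ lies in $D$, then $m(\Gamma)>0$. If it is a point outside $D$, then $m(\Gamma)<0$. Hence every transversal divisor is a curve on $X$ not contained in $D$, and every divisor at infinity with $m=0$ is a final curve.

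(c) A curve on $X$ that meets $D$ and is not contained in it is transversal.

*Proof.* (a) Take coordinates vanishing at a point of the centre. One of $u'/u$, $v'/v$, $v'$ is a unit divided by the equation of $\Pi$.

(b) Blow up a point $o\in D$. Suppose first that $o$ is a smooth point of $\partial X$. Then
$$(v/u)'=u^{-\rho-1}(\beta-v\alpha),\qquad \frac{(u/v)'}{u/v}=u^{-\rho}v^{-1}(v\alpha-\beta).$$
So $\rho$ and $\nu$ both increase by one, and $m$ is unchanged. If $o$ is a corner, then $\alpha(o)\ne\beta(o)$ by (2.4), and the new curve has $m=m_1+m_2$. In both cases the new curve is not transversal and no base point appears. The first claim follows by induction.

At a point outside $D$, $\Omega$ is a regular combination of $du\wedge dv$, $du\wedge dz$ and $dv\wedge dz$, where $u,v$ vanish at the point. So $\Omega$ vanishes along $\Gamma$ as a logarithmic form, and $m<0$.

(c) This holds by definition for final curves. For any other curve, blow up points of $D$ until it meets $D$ transversally at a smooth boundary point. There it is $\{v=0\}$, and $\beta\ne0$ shows that it is not invariant. A non-invariant curve of $\mathbb A^2$ is transversal, with $\rho=1$. ∎

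### 2.2 Cascades of blow-ups

Suppose $\Gamma$ is at infinity, with $\rho\geq1$ and $m\ge1$. A point $o\in\Gamma$ is a *simple base point* if $J$ is a unit at $o$, the functions $\alpha,\beta$ are regular at $o$, and $\beta|_\Gamma$ has a simple zero there.

**Lemma 2.4.** A simple base point starts a cascade of $m$ blow-ups. The new curves have the same $\rho$ as $\Gamma$, and multiplicities $m-1,\dots,1,0$. The cascade leaves no base points on $\Gamma$ near $o$, or on the curves before the last.

Let $\theta(z)$ be the residue of $y\,dx$ along a curve $v=\text{const}$ in the last chart. The last curve is transversal, and then free of base points, if and only if $\theta'=0$. This condition is necessary for a defining manifold to exist.

*Proof.* By (2.3), $\beta=m\alpha(o)v+\epsilon u+\cdots$, with $\alpha(o)\neq0$ and $\epsilon\in k$. In the chart $v=uv_1$, the exceptional curve has the same $\rho$, has $\nu$ larger by one, and has
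$$\beta=(m-1)\alpha(o)v_1+\epsilon.$$
At the new corner, $(\alpha,\beta)=\alpha(o)(1-m,m)$. If $m\ge2$, exactly one base point remains and it is simple, so we repeat. On the last curve $\beta$ equals the corresponding $\epsilon$, so that curve is transversal exactly when $\epsilon=0$.

In the last chart $\nu=\rho$. Take residues in $u$ of the coefficients of $du\wedge dv$ and $du\wedge dz$ in (2.2). This gives $\theta_v=0$ and $\theta'=\epsilon J(o)$. Necessity follows from Lemma 2.3(b), because the last curve has $m=0$. ∎

In practice $\theta=\operatorname{Res}\sigma\,dx$, where the coefficients of the Puiseux series $y=\sigma(x;z)$ are found one at a time from $\sigma_z+\partial_x\big(H(x,\sigma;z)\big)=0$. For autonomous systems $\theta'=0$ always holds.

We use two rules to locate base points.

- Take a chart that does not depend on $z$, in which $H=u^{-e}h$ with $h|_\Gamma\not\equiv0$, $e\ge1$ and $e+\nu\ge1$. Then $m=e$, and $\beta|_\Gamma$ is a unit times the *leading form* $h|_\Gamma$.
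- By (2.4), a corner of two curves with $m>0$ is not a base point if $(\alpha,\beta)\ne(0,0)$ there. This holds, for instance, when the chart is as in the first rule and $H$ is a monomial times a unit.

## 3 General scheme of the classification

### 3.1 The minimal defining manifold

Contract $-1$ curves in $D$ until none is left, and call the result $\bar X$, the *minimal defining manifold*. The *diagram* is the intersection matrix of the remaining $D_i$. The divisor $F$ is pulled back from $\bar X$. The divisor
$$L=K+F=\sum(\rho(\Gamma)-1)\,\Gamma$$
is effective at every stage.

*Proof of Theorem 1(a).* No contracted curve meets a final curve. Otherwise we would reach $E_j^2=0$ and $L\cdot E_j=-1$, which is impossible for an effective $L$.

On $\bar X$ we therefore have $L\cdot E_j=0$ and $L\cdot D_i=K\cdot D_i\ge0$. So $L$ is nef. The number of boundary curves is
$$10-K^2=4g+6-L^2\le4g+6 .$$
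Since $\sum m_i\,K\cdot D_i=2g-2$, adjunction gives $D_i^2\ge-2g$. Semidefiniteness then bounds the other entries of the diagram. ∎

A smooth rational $D_i$ has $K\cdot D_i=-D_i^2-2$. So the curves of self-intersection below $-2$, counted with multiplicity, measure $g-1$.

Formula (1.2) also explains two rules observed in [DK2]. A coalescence keeps $g$ and merges indices $n_1,n_2$ into $n_1+n_2-1$. A degeneration lowers $g$ by one and splits an index $n_1+n_2+1$ into $n_1,n_2$.

### 3.2 Birational invariance

*Proof of Theorem 1(b).* Suppose the equivalence $\bar X\dashrightarrow\bar X_1$ is not a morphism, and resolve it by a minimal sequence of blow-ups. The last exceptional curve maps onto a curve $\Gamma\subset\bar X_1$ with $K\cdot\Gamma\le-1$.

This curve is not a component of the inaccessible divisor of $\bar X_1$, by part (a). It is not disjoint from that divisor either, since then $K\cdot\Gamma=\sum(n_j-1)E_j\cdot\Gamma\ge0$. So $\Gamma$ is transversal, by Lemma 2.3(c). By Lemma 2.3(b) for the first system, $\Gamma$ is a curve on $\bar X$. This contradicts its being exceptional.

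The same argument applies to the inverse map, so we have an isomorphism. The $D_i$ are the non-transversal curves with $\rho\ge1$. The $E_j$ with $n_j\ge2$ are the transversal curves with $\rho\geq2$. The number of remaining final curves is fixed by the Picard rank. ∎

Let $\mathcal S$ be the space of functions $\phi$ with $\operatorname{div}\phi+L\ge0$. It is the same on $X$ and on $\bar X$.

**Lemma 3.1.** We have $\dim\mathcal S=g$. A function lies in $\mathcal S$ if and only if its pole order is less than $\rho(\Gamma)$ on every divisor $\Gamma$ where it has a pole. In particular, $\mathcal S$ is a birational invariant.

*Proof.* The description follows from $L=\Pi-\partial X$, Lemma 2.3(a), and the bound $\rho\le1$ for curves of $\mathbb A^2$.

By Proposition 2.2, $F_1\cdot F_2=-F_1^2>0$ for every non-trivial effective decomposition $F=F_1+F_2$. Hence $h^0(\mathcal O_F)=1$ [BHPV, II.12], and $h^1(L)=h^1(-F)=0$. Riemann–Roch gives $h^0(L)=g$. ∎

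We shall use a non-constant $\phi\in\mathcal S$ to build coordinates, with the help of three known theorems. Each holds after a polynomial automorphism of the plane and an affine change of $\phi$. A scaling then makes the Jacobian one.

- **(P1)** [AM, Su] If the general level curve of $\phi$ is an affine line, then $\phi=x$.
- **(P2)** [St, MS] If it is a punctured affine line, then $\phi=x^iy^j$ or $\phi=x^i(x^ly+f(x))^j$. Here $i,j\ge1$ are coprime, $l\ge1$, $\deg f<l$ and $f(0)\ne0$.
- **(P3)** [Ne, AO] If it is smooth of genus one with one place at infinity, then $\phi=y^2-x^3-ax-b$.

## 4 Hamiltonian systems of maximal genus

*Proof of Theorem 3(b).* The line at infinity $\ell$ has $\nu=-2$, $m=N$ and $\rho=N-2$. So $\mathcal S$ consists of polynomials of degree at most $N-3$, which gives the bound.

Move a root of multiplicity $\kappa$ to the direction $y=0$ by a linear map. This adds only quadratic terms to $H$.

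If the curve $H=0$ is singular at that point, then $\deg_xH\le N-2$. The divisor $x=\infty$, with $y$ finite, then has $\rho\le N-3$. So $x^{N-3}\notin\mathcal S$, and the genus is not maximal.

If the curve is smooth there, put $u=1/x$ and $v=y/x$, so that $H=u^{-N}(c_0v^\kappa+c_1u+\cdots)$. For $\kappa=1$ this is a simple base point on $\ell$. For $\kappa\ge2$ we have $c_1\ne0$. Extract the monomial divisors with $\operatorname{ord}v=1$ and $\operatorname{ord}u=j$, for $1\le j\le\kappa$. They have
$$m=j(N-1),\qquad \rho=j(N-3)+1.$$
The only base point on them is the simple zero of $c_0v^\kappa+c_1u$, on the last one.

Lemma 2.4 now gives the stated conditions and indices. Also $\sum(n_j-1)=N(N-3)$, so the genus is maximal.

Finally, let $\tilde x,\tilde y$ be the variables of a birationally equivalent system of this kind. Then $\tilde x^{N-3}$ and $\tilde y^{N-3}$ lie in $\mathcal S$, so $\tilde x,\tilde y$ have degree one in $x,y$. ∎

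Every partition of $N$ occurs, with autonomous $H$. For $N=4$ the five partitions give the cases Q1–Q5 of [DK2].

## 5 Hamiltonian systems with $L^2=0$

Let $g\ge2$ and $L^2=0$ on $\bar X$. Equivalently, $\bar X$ has $4g+6$ boundary curves.

Since $L$ is nef, the moving part of $|L|$ has square zero and is orthogonal to $L$. It defines a fibration $\phi:\bar X\to\mathbb P^1$ with connected general fibre $\Sigma$. By Zariski's lemma, $L$ is a combination of full fibres.

From $K\cdot L=2-2g<0$ we get $\Sigma\cong\mathbb P^1$, $L\equiv(g-1)\Sigma$ and $F\cdot\Sigma=2$. A non-constant polynomial omits no finite value, so only one fibre lies in the boundary. We may therefore assume
$$L=(g-1)\,\phi^*(\infty),\qquad \mathcal S=\langle1,\phi,\dots,\phi^{g-1}\rangle.$$

The final curves lie in fibres, since $L\cdot E_j=0$. The boundary curves that meet $\Sigma$ do not occur in $L$, so they have $\rho=1$. There are two possibilities.

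*$\Sigma$ meets $D$ once, on a curve with $m=2$.* By (P1) we may take $\phi=x$. The divisor $y=\infty$ has $\rho=1$ and is not transversal. So $x'=H_y$ has degree exactly one in $y$, and $H$ has the shape (A).

*$\Sigma$ meets $D$ twice, at points where $m=1$ and $\nu=0$.* Then $\omega/d\phi$ has simple poles at both ends of the general level curve. In (P2), allow $l=0$ for the first form and parametrise the level curve by $x=s^j$. We find that $\omega/d\phi$ is proportional to $s^{\,j(1-l)-i}\,ds/s$. Hence $l=0$, $i=j=1$, and $\phi=w=xy$. For fixed $w$, the function $w'=yH_y-xH_x$ has simple poles at $x=0$ and $x=\infty$. So $H=xP(w)+yQ(w)+R(w)$ with $PQ\ne0$.

**Lemma 5.1.** Consider the divisors on which $\phi$ has a pole.

(a) On each of them, $\rho$ exceeds the pole order of $\phi$.

(b) On those with $m\le0$, the ratio $\operatorname{ord}\phi'/\operatorname{ord}\phi$ takes only finitely many values.

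*Proof.* Part (a) is Lemma 3.1. By Lemma 2.3(b), the divisors in (b) are centred on some $E_j\setminus D$. There $\phi$ is a unit times $u^{-l}$ for some $l\geq1$, and $\phi'$ is a unit times $u^{-l-n_j}$. ∎

Below, $p\sim\phi^\xi$ denotes the monomial divisor on which $\phi$ has a pole and $\operatorname{ord}p=\xi\operatorname{ord}\phi$, for rational $\xi$. In formulas depending on $\xi$, the numbers $\rho,\nu,m$ are divided by the pole order of $\phi$.

### 5.1 Case A: $\phi=x$

Put $d=\deg A$ and $p=x'=2Ay+B$. Then
$$p'=\frac{A_x}{2A}\,p^2+\frac{A_z}{A}\,p+G,\qquad \omega=\frac{dp\wedge dx}{2A}.\tag{5.1}$$
On $p\sim x^\xi$ with $\xi\ge2$, this gives
$$\rho=\max(\xi-1,\gamma-\xi),\qquad \nu=d-1-\xi,\qquad m=\max(2\xi,\gamma+1)-d.\tag{5.2}$$
Lemma 5.1(a) at $\xi=2$ forces $\gamma\ge4$. Lemma 5.1(b), on the range $2<\xi<(\gamma+1)/2$, forces $d\le\gamma$.

Let $t$ be a root of $A$ of multiplicity $\kappa$. Shifting $x$ moves it to $0$ and replaces $B$ by $B-t'$. If $\kappa\ge2$ and $B(0)=0$, then $x'/x$ and $y'/y$ are regular on the monomial divisor with $\operatorname{ord}x=1$, $\operatorname{ord}y=-1$. This contradicts Lemma 2.3(a). So $B(t)\neq t'$ at multiple roots.

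Now take any $H$ of the shape (A) that satisfies these three conditions, and put $g=\lfloor\gamma/2\rfloor$. We construct its blow-ups.

*Finite $x$.* The curve $y=\infty$ has $\rho=1$ and $m=2$, and its base points are the roots of $A$. A simple root is a simple base point.

At a multiple root, extract the divisors with $\operatorname{ord}x=1$ and $\operatorname{ord}y=-j$, for $1\le j\le\kappa$. They have $\rho=1$ and $m=j$. The leading form comes from $B(0)y$ for $j<\kappa$, and from $Ay^2+B(0)y$ for $j=\kappa$. So one simple base point remains.

*Near $x=\infty$.* Use the coordinates $(x,p)$. Take the divisor $\xi=g+1$ if $\gamma$ is odd, and the divisors $\xi=g+1,\ g+\frac12,\ g$ if $\gamma$ is even. All have $\rho>0$ and $m>0$ by (5.2). With $q=p/x^\xi$ and $G=G_0x^\gamma+\cdots$, the leading terms are
$$q'=\Big(\frac d2-\xi\Big)q^2x^{\xi-1}+G_0\,x^{\gamma-\xi}.$$
At each corner, $x'/x$ or $p'/p$ is a unit times the dominant monomial, which is $p/x$ or $x^\gamma/p$.

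So the only base points are on $\xi=(\gamma+1)/2$, at $q^2=2G_0/(\gamma+1-d)$, and they are simple. For odd $\gamma$ there are two, with $\rho=g$. For even $\gamma$ the coordinate on the curve is $q^2$, so there is one, with $\rho=2g-1$.

By Lemma 2.4, a defining manifold exists exactly when all the residues are constant. Its genus is then $g$, by (1.2). The divisor $L$ lies in a fibre of $x$, so it is not big and $L^2=0$ on $\bar X$. This proves the classification in Case A.

At a simple root, $\theta=(t'-B(t))/A_x(t)$. For the case Q5.a1 this reproduces the second condition given in [DK2].

### 5.2 Case B: $\phi=xy$

Let $w_0$ be a root of $P$, and put $u=1/x$ and $v=(w-w_0)x$. Then $\omega=du\wedge dv$ and
$$u'=-P_w(w_0)+O(u),\qquad v'=-w_0'/u+O(1).$$
By Lemma 2.3(a), this divisor has $\rho=1$, and so $m=0$. It must therefore be transversal. Hence $w_0$ is a constant simple root. The same holds for $Q$.

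A scaling $(x,y)\mapsto(fx,y/f)$ with $f\in k$, followed by a change of $z$, makes the coefficients of $P$ and $Q$ constant. Over finite $w$, the curves $x=\infty$ and $y=\infty$ are then regularised by one blow-up at each root. This gives $\deg T-1$ final curves with $n=1$.

Near $w=\infty$, use $U=xP(w)$, so that
$$\omega=dw\wedge\frac{dU}U,\qquad H=U+\frac TU+R .$$
Put $\tau=\deg T$, $r=\deg R$ and $\mu=\max(\tau/2,r)$. On $U\sim w^\xi$ we have $\nu=-1$, and $H$ has a pole of order $\max(\xi,\tau-\xi,r)$. Lemma 5.1(a) at $\xi=\tau/2$ forces $\mu>2$. So all these divisors have $m>0$ and $\rho=m-1>0$. Take a smooth toric chain of them containing the values of $\xi$ where $m$ changes slope.

*Suppose $\deg\Delta=2\mu$.* All leading forms have only simple zeros. If $2\mu$ is even there are two in total, with $\rho=\mu-1$. If $2\mu$ is odd there is one, with $\rho=2\mu-2$.

*Suppose $\deg\Delta<2\mu$.* Then $\tau=2r$, and the only zero is a double one, on $\xi=r$. Put $p=w'=T/U-U$. Near the zero, $1/w$ and $p/w^r$ are local coordinates. Choose the branch of $\sqrt T$ with $\deg(R-2\sqrt T)<r$. From $U'=T_w+UR_w$ we obtain
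$$p'=-2T_w+R_w\sqrt{4T+p^2}=\frac{r}{2w}\,p^2\,(1+\cdots)+G,\qquad G=2\sqrt T\,(R-2\sqrt T)_w,$$
$$\omega=-\frac{dp\wedge dw}{\sqrt{4T+p^2}}.$$
The dots vanish at the point under study.

For $\xi<r$ these are the leading terms of (5.1) with $d=r$, and $\gamma=\deg G\le2r-2$. The argument of Section 5.1 gives $\gamma\ge4$ and $r\le\gamma$. Equivalently, $\deg\Delta=\gamma+1\ge5$ and $r<\deg\Delta$.

Conversely, assume these inequalities. Extract the divisors $p\sim w^\xi$ for the integers $\xi$ with $\lfloor\gamma/2\rfloor<\xi<r$. For even $\gamma$, also extract $\xi=(\gamma+1)/2$ and $\xi=\gamma/2$. The base points that remain are the simple ones found in Section 5.1.

In both subcases, (1.2) gives $\deg\Delta\in\{2g+1,2g+2\}$, and $L^2=0$ as before.

*The residue at $w=\infty$.* We have $y\,dx=w\,dU/U-w\,dP/P$. So, up to a constant and a non-zero numerical factor, $\theta$ is the coefficient of $w^{-1}$ in $\log U$.

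Take for $u$ a power of $1/w$ in the last chart, and let $h(w;z)$ be the restriction of $H$ to a curve $v=\text{const}$. There $p$ has degree $\frac12\deg\Delta\ge\frac52$, while $H_v=O(1)$ and $v'=O(p/w)$. The identity $H'=R_z$ becomes
$$h_z+p\,h_w=R_z+O(p/w).$$
Since $\Delta_z=2RR_z$, we have $\deg R_z\le\min(r,\deg\Delta-r)$. It follows that $h=O(w)$ and $hR=o(\Delta)$.

So $\log U$ differs by $O(h/p)=O(w^{-3/2})$ from $\log U_0$, where $U_0+T/U_0+R=0$. Finally, $\partial_z\log U_0=\pm R_z/\sqrt\Delta$. Thus $\theta'=0$ is the last condition in (B).

### 5.3 The types

*Existence.* In Case A, choose any $A\in\mathbb C[x]$ with multiplicities $\lambda$, and take
$$H=Ay^2+y+x^{\gamma+1-d}.$$

In Case B, the degree conditions allow exactly the following values.

- For $\deg\Delta=2g+2$: either $1\le\tau\le2g+2$, or $\tau=2r$ with $g+2\le r\le2g+1$.
- For $\deg\Delta=2g+1$: either $\tau=2g+1$, or $\tau=2r$ with $g+1\le r\le2g$.

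Each value is realised with constant coefficients. If $\tau\le\deg\Delta$, choose $T$ and $R$ generically. Otherwise choose $R$ and $\Delta$ generically and put $T=(R^2-\Delta)/4$. In both cases, shift $w$ so that $T(0)=0$.

A term $f(z)\phi$, with $f$ a generic function, can be added to any of these examples. It does not affect the residues at finite $\phi$, and at infinity it changes $y\,dx$ only by $O(\phi^{-3/2})\,d\phi$.

*Distinctness.* By Lemma 3.1, a birational equivalence changes $\phi$ affinely. The functions $\phi,\phi'$ generate $k(x,y)$ in Case A, and a subfield of index two in Case B. So the two cases are distinct.

In Case A, the coefficient $A_x/2A$ in (5.1) determines $\lambda$, and the signature determines $\gamma$. In Case B, the signature determines the type. This completes the proof of Theorem 3(a). ∎

**Remark 5.2.** In Case A with $\gamma=5$, the construction gives $D$ explicitly. It has one $-3$ curve, with $m=2$. For each part $\kappa$ of the partition $\lambda\cup\{6-d\}$, a chain of $-2$ curves with multiplicities $1,2,\dots,\kappa,\dots,2,1$ is attached to it at its middle curve.

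So the types $\lambda=(1)$ and $\lambda=(5)$ have the same diagram and the same signature $(\frac12,\frac12,1)$. Yet no system of one type is birationally equivalent to a system of the other. The first type is the case Q4.a1, and the second contains $H=x^5y^2+y+f(z)x$ for any $f\neq0$. Hence the signature and the diagram together do not identify even the family of a system.

## 6 Hamiltonian systems of genus two

It remains to treat $g=2$ with $L^2>0$ on $\bar X$. Let $\mathcal S=\langle1,\phi\rangle$.

**Lemma 6.1.** We have $L^2=1$. Exactly one component $D_0$ of $D$ has $K\cdot D_0>0$. It satisfies $K\cdot D_0=1$ and $m=\rho=2$.

*Proof.* Write $K=Z_+-Z$, where $Z_+$ and $Z$ are the divisors of zeros and poles of $\omega$. Since $\bar X$ is rational and $L\ge0$, we have $0<Z\le F$. Thus $K\cdot Z\le K\cdot F=2$.

If $K\cdot Z=2$, then no $D_i$ with $K\cdot D_i>0$ occurs in $L=F-Z+Z_+$. This would give $L^2=0$.

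So $Z\ne F$, and $Z^2\le-1$. From $K\cdot Z=Z_+\cdot Z-Z^2$ we get $K\cdot Z=1$ and $Z_+\cdot Z=0$. Hence $Z$ has exactly one component $D_0$ with $K\cdot D_0>0$. It has multiplicity one in $Z$, and $K\cdot D_0=1$. If $m_0=2$, the lemma follows.

Suppose instead that $m_0=1$, so that $D_0$ does not occur in $L$. Let $Y$ be the largest effective divisor contained in both $L$ and $Z$. Its components are orthogonal to $K$, $L$ and $Z$. Therefore
$$0\le(L-Y)\cdot(Z-Y)=1+Y^2.$$
Now $Y^2$ is even, and it is negative unless $Y=0$. So $Y=0$.

As $L\cdot Z=1$, the only pole of $\omega$ near the support of $L$ is a simple pole along a smooth branch. Every divisor centred on $L$ therefore has $\nu\ge0$. But $\phi$ has a pole on the line at infinity $\ell$, so $\ell$ is centred on $L$. Since $\nu(\ell)=-2$, this is a contradiction. ∎

### 6.1 Case C: the normal form

Since $K\cdot L=-1$, Riemann–Roch shows that $K+L$ is linearly equivalent to an effective divisor, which is orthogonal to $L$. If this divisor is non-zero, it has negative square by the Hodge index theorem. It then contains a $-1$ curve orthogonal to $L$, which we contract.

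Repeating this, we reach a surface $S$ such that $L$ is the pull-back of $-K_S$. So $S$ is a weak del Pezzo surface of degree one. The pencil $|-K_S|$ has a single base point $O$, and its general member is smooth of genus one [Do, §8.3].

The curve $D_0$ lies in the member $\phi=\infty$, and all other boundary curves are orthogonal to $L$. So a general member meets the image of the boundary only at $O$. By (P3), we may take
$$\phi=y^2-x^3-ax-b .$$

Blowing up $O$ gives the relatively minimal elliptic surface of $\phi$. On it, $D_0$ is the component of the fibre at infinity that meets the zero section. So $\phi,x,y$ have poles of orders $1,2,3$ on $D_0$. The monomials $\phi^ix^jy^e$ with $e\le1$ form a basis of $k[x,y]$. Their leading parts on $D_0$ are the distinct monomials $\phi^it^{2j+3e}$, where $t^2\approx x$ and $t^3\approx y$.

We have $\phi'=\phi_z-\delta H$, where $\delta=2y\,\partial_x+(3x^2+a)\,\partial_y$. The derivation $\delta$ kills $\phi$ and acts on leading parts as $t^2\partial_t$.

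Since $\rho(D_0)=2$, the pole order of $\phi'$ is at most $3$, while that of $\phi_z$ is at most $2$. This forces $H=h(\phi)+cx$, with $h$ a polynomial and $c\in k$. The pole order of $x'=2y\,h_\phi$ is at most $4$, so $\deg h\le2$.

If $\deg h\le1$, then $\deg H\le3$ and $\rho(\ell)\le1$, so $\mathcal S=k$. This contradicts $g=2$. After completing the square and changing $z$, we have $H=\phi^2+cx$.

### 6.2 Case C: the cascades

Take the monomial divisors on which $(x,y)$ have pole orders $(1,1)$, $(2,3)$, $(1,2)$ and $(0,1)$. They have $m=6,12,8,4$ and $\rho=4,7,5,3$. The only base point is the double zero of $(y^2-x^3)^2$ on the second curve.

Near that point put $x=t^2$ and $y=t^3\eta$, where $\eta=(1+at^{-4}+(b+\phi)t^{-6})^{1/2}$. Then $1/t$ and $\phi/t^6$ are local coordinates, and
$$t'=2\phi t^2\eta,\qquad \phi'=-2ct^3\eta-a't^2-b',\qquad \omega=\frac{d\phi\wedge dt}{t^2\eta}.$$
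Extract the divisors $\phi\sim t^\xi$ for $\xi=5,4,3,2,1$. They have $\rho=\xi+1$ and $m=2\xi$. For $q=\phi/t^\xi$ with $\xi>1$, the leading term of $q'/q$ is $-2\xi\phi t$. So base points can lie only on $\xi=1$.

*Suppose $c\ne0$.* On $\xi=1$ the leading term is $q'=-2t^2(q^2+c)$. This gives two simple base points with $\rho=2$. From $y\,dx=2t^4\eta\,dt$ we find $\theta=\pm\sqrt{-c}$. A defining manifold therefore exists exactly when $c$ is constant, and the signature is $(\frac12,\frac12)$.

*Suppose $c=0$ and $a'\ne0$.* Extract also $\xi=\frac12$ and $\xi=0$.

- On $\xi=0$ we have $\rho=2$ and $m=1$. The leading term $\phi'=-a't^2$ shows that there is no base point.
- On $\xi=\frac12$ we have $\rho=3$ and $m=2$. The coordinate $q=\phi^2/t$ has leading term $q'=-2\phi t\,(q+a')$, so there is one simple base point.

At the corners the dominant monomial is $\phi t$ or $t^2/\phi$, and no base point occurs. Since $\phi=O(t^{1/2})$ along the cascade, $\theta=0$. A defining manifold therefore always exists, and the signature is $(\frac13)$.

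*Suppose $c=a'=0$.* Then $\phi+b$ is a first integral. The solutions are elliptic or degenerate elliptic functions of $\int\phi\,dz$. They do not branch, so $g\neq2$.

In the first two cases, the pole order of $\phi$ is less than $\rho$ on every boundary curve, so $\phi\in\mathcal S$. Its level curves have genus one, whereas in Cases A and B they are rational. The two types of Case C are therefore distinct from those, and their signatures distinguish them from each other.

For $g=2$, Case A has 19 types with $\gamma=5$ and 12 types with $\gamma=4$. These are the numbers of partitions of the integers up to $5$ and up to $4$. Case B has $8+3$ types. Theorem 2 follows. ∎

**Remark 6.2.** The last type contains $H=(y^2-x^3-zx)^2$, the square of a Hamiltonian for the first Painlevé equation. The level curves of $H$ are unions of elliptic curves, yet the system has genus two. This type has no autonomous member. So $g$ cannot in general be read from the level curves of $H$.

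### 6.3 The quartic systems

Let $H$ be quartic, of quasi-Painlevé type, with some $n_j\ge2$. Then $g$ is $2$ or $3$. The case $g=3$ gives Q1–Q5, by Section 4.

If $g=2$, then $\phi$ is linear. An affine change gives the form (A) with $d\le2$. For $d=0$, the degree $\gamma$ is $5$ if $\deg B=3$ and is at most $3$ otherwise. Seven types remain:

| | $\lambda=\varnothing$ | $(1)$ | $(1,1)$ | $(2)$ |
|---|---|---|---|---|
| $\gamma=5$ | Q4.a2 | Q4.a1 | Q2.a1 | Q2.a2 |
| $\gamma=4$ | not quartic | Q5.a1 | Q3.a1 | Q3.a2 |

So the twelve branched cases of [DK2] form a complete list of quartic types, even when the leading coefficients depend on $z$. No two of them are birationally equivalent.

## Conclusion

The diagrams of systems of quasi-Painlevé type are numerical fibres of genus $g$, just as the affine Dynkin diagrams of the Painlevé equations are fibres of genus one. They are birational invariants and are finite in number for each genus, but they do not determine the type of a system.

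In genus two the classification is complete in all degrees. For $g\ge3$, it remains to classify the systems with $L^2>0$ that are not covered by Theorem 3(b).

## Appendix: the types of genus two

The notation $1^s$ stands for $s$ families of ordinary poles, and $|\lambda|$ is the number of parts of $\lambda$. Every component of $D$ not listed is a $-2$ curve.

| Case | Data | Signature | $-3$ curves | Types |
|---|---|---|---|---|
| A, $\gamma=5$ | partition $\lambda$ of $d\le5$ | $(\frac12,\frac12,1^{\lvert\lambda\rvert})$ | one, $m=2$ | 19 |
| A, $\gamma=4$ | partition $\lambda$ of $d\le4$ | $(\frac13,1^{\lvert\lambda\rvert})$ | one, $m=2$ | 12 |
| B, $\deg\Delta=6$ | $\tau=1,\dots,6,8,10$ | $(\frac12,\frac12,1^{\tau-1})$ | two, $m=1$ | 8 |
| B, $\deg\Delta=5$ | $\tau=5,6,8$ | $(\frac13,1^{\tau-1})$ | two, $m=1$ | 3 |
| C | $c\ne0$ | $(\frac12,\frac12)$ | one, $m=2$ | 1 |
| C | $c=0$, $a'\ne0$ | $(\frac13)$ | one, $m=2$ | 1 |
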